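\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{condenser}{Condenser Lemma}
\newtheorem*{sampler}{Sampler Lemma}
\newtheorem*{disperser}{Disperser Lemma}
\newtheorem*{matching}{Explicit Online Matching Theorem}

\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}

\title{Short lists for shortest descriptions, from scratch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much machinery does it take to list candidates for the shortest description of a string? Teutsch proved that a polynomial-time algorithm can print a list in which some description is optimal up to an additive constant. His proof, and Zimand's shorter one, leave the hard step to the disperser of Ta-Shma, Umans, and Zuckerman. We give an elementary proof which quotes no extractor, expander, or disperser. It consists of a polynomial interpolation, a variance computation, and a recursion which counts nodes in a binary tree. We recover the Explicit Online Matching Theorem, and lists of size $O(n^{6+\delta})$ for strings of length~$n$.
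\end{abstract}

\section{The price of a short list}

No algorithm finds a shortest program for every string. An algorithm which may offer polynomially many guesses does far better. By a theorem of Teutsch \cite{Teu}, it can run in polynomial time and still guarantee that one guess is a program for the input, only a constant number of bits longer than the best.

The passage from a suitable bipartite graph to this theorem is a short greedy argument. The difficulty lies in building the graph, and the previous proofs known to us import it from the theory of randomness extraction. We build it directly, in about two pages. The idea is to let the input supply the random seed for its own hash. We can then afford seeds of about $\sqrt n$ bits rather than $O(\log n)$, and hash functions with such long seeds are easy to write down. Finding the seed is the same problem again, on about $\sqrt n$ bits.

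Section~\ref{sec:conventions} fixes notation and Section~\ref{sec:prior} reviews earlier work. We construct the graph in Section~\ref{sec:tools}, deduce Teutsch's theorem (Corollary~\ref{cor:lists}) in Section~\ref{sec:matching}, and measure the list in Section~\ref{sec:size}.

\section{Conventions for machines, graphs, and fields}\label{sec:conventions}

Fix a \emph{standard} machine $U$. This means that for each machine $M$ there is a polynomial-time computable translator $t$ with $U(t(w))=M(w)$ and $|t(w)|\le |w|+O(1)$, and likewise when both machines receive a second input. A \emph{description} of $x$ is a string $p$ with $U(p)=x$, and $C(x)$ is the least length of one. The conditional complexity $C(x\mid v)$ is the least length of a $p$ with $U(p,v)=x$.

We present a bipartite graph $\Gamma$ by giving the set $\Gamma(x)$ of right-hand neighbors of each left-hand string $x$. A family of graphs is \emph{explicit} if one algorithm, given $x$ and the parameters of the graph, prints all of $\Gamma(x)$ in time $\poly(|x|)$. In particular the degree of $x$ is then $\poly(|x|)$. A set $T$ of right-hand vertices \emph{traps} $x$ if $\Gamma(x)\subseteq T$. The \emph{density} of a subset is the fraction of the ambient set which it occupies. Logarithms are binary, and all probabilities and expectations are uniform.

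Apart from textbook algebra, we use one outside fact: an irreducible polynomial of degree $n$ over $\F_2$ can be found deterministically in time $\poly(n)$ \cite{Sho}. Thus we may identify $\bits^n$ with the field $\F_{2^n}$ and compute in it in polynomial time.

\section{Earlier proofs and borrowed ideas}\label{sec:prior}

Musatov, Romashchenko, and Shen \cite{MRS} introduced online matching as a route to Muchnik's theorem on conditional descriptions \cite{Muc}. Bauwens, Makhlin, Vereshchagin, and Zimand \cite{BMVZ} applied it to lists. They obtained overhead $O(1)$ with no time bound, and overhead $O(\log n)$ in polynomial time. Teutsch \cite{Teu} achieved constant overhead in polynomial time, with lists of size $O(n^{7+\delta})$. The simplest proof we know of is Zimand's \cite{Zim}, which gives size $O(n^{6+\delta})$.

All three polynomial-time results quote the disperser of Ta-Shma, Umans, and Zuckerman \cite{TUZ}, which is in turn assembled from a condenser based on Trevisan's construction and from earlier extractors. Teutsch and Zimand also place a layer of expanders in front of the disperser to merge inputs of different lengths. They resize its right-hand side by cloning and folding, and they treat very long inputs separately. The proof below needs none of these steps.

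Its ingredients have the following sources. The Condenser Lemma and its proof are due to Guruswami, Umans, and Vadhan \cite{GUV}, building on Parvaresh--Vardy codes \cite{PV}. We include the proof so that nothing is hidden. Condensing before extracting is standard \cite{TUZ,GUV}, and the variance computation in the Sampler Lemma is the known analysis of small-bias, or dual universal, hashing \cite{DS,HT}. Trying every prefix of the input, with a seed drawn from what remains, is Ta-Shma's idea \cite{NT,Ta}, and the disperser of \cite{TUZ} is also built by condensing and composing. The greedy matching comes from \cite{MRS}.

Our contribution is the recursion in the Disperser Lemma. It asks only for a smaller disperser to produce the seed, so no extractor with a short seed is ever needed. Its bound is also summable over input lengths, which removes the layer of expanders.

\section{Three extraction tools}\label{sec:tools}

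Our first tool shortens strings. Let $E\in\F_2[Y]$ be irreducible of degree $n$, and read $x\in\bits^n$ as a polynomial over $\F_2$ of degree less than $n$. Given integers $h\ge2$ and $m\ge1$ and a field $F$ with $q$ elements and characteristic $2$, put $x_i=x^{h^i}\bmod E$ and
\[
\Phi_y(x)=\bigl(x_0(y),\dots,x_{m-1}(y)\bigr)\in F^m\qquad(y\in F).
\]
Repeated squaring computes $\Phi_y(x)$ in time polynomial in $n$, $m$, $\log h$, and $\log q$.

\begin{condenser}[Guruswami, Umans, Vadhan \cite{GUV}]
Suppose that $nmh\le\eps q$, and that $B\subseteq F\times F^m$ has fewer than $\eps q h^m$ elements. Then at most $|B|/(\eps q)$ strings $x\in\bits^n$ satisfy
\[
\Pr_y\bigl[(y,\Phi_y(x))\in B\bigr]\ge2\eps .
\]
\end{condenser}

\begin{proof}
Let $J=\lfloor |B|/(\eps q)\rfloor<h^m$. For $0\le j\le J$, let $M_j$ be the monomial $Z_0^{j_0}\cdots Z_{m-1}^{j_{m-1}}$, where $j=\sum_i j_ih^i$ in base $h$. Polynomials $\sum_{j\le J}c_j(Y)M_j$ over $F$ with $\deg c_j<\eps q$ form a space of dimension at least $\eps q(J+1)>|B|$. So we may fix a nonzero one which vanishes on $B$. If $x$ is as in the statement, then
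\begin{equation}\label{eq:identity}
\sum_{j\le J}c_j(Y)\,M_j\bigl(x_0(Y),\dots,x_{m-1}(Y)\bigr)=0,
\end{equation}
because the left side has degree less than $\eps q+nmh\le2\eps q$ and at least $2\eps q$ roots.

Let $\theta$ be a root of $E$ in an extension of $F$. Divide the $c_j$ by the highest power of $Y-\theta$ which divides them all. This preserves \eqref{eq:identity}, and now some $c_j(\theta)$ is nonzero. Since $x_i(\theta)=x(\theta)^{h^i}$, substituting $Y=\theta$ gives $\sum_{j\le J}c_j(\theta)\,x(\theta)^j=0$. Hence $x(\theta)$ is a root of a fixed nonzero polynomial of degree at most $J$. As $E$ is irreducible, $x(\theta)$ determines $x$.
\end{proof}

Over a very large field, discarding just one coordinate of $\Phi_y(x)$ turns the condenser into a hash function which behaves randomly for all but a few $x$. From now on let
\[
\ell=\lceil\sqrt n\,\rceil\lceil\log n\rceil,\qquad q=2^\ell,\qquad F=\F_q .
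\]
Given $m\ge1$, take $\Phi$ with $h=\lfloor q/n^3\rfloor$ and $m+1$ coordinates, and for $y,z\in F$ define
\[
P_z(u_0,\dots,u_m)=(u_1-zu_0,\ \dots,\ u_m-zu_{m-1}),\qquad H_{y,z}(x)=P_z(\Phi_y(x))\in F^m .
\]

\begin{sampler}
The following holds for all large $n$. Let $1\le m\le n/\ell$, let $\eps\ge1/n$, and let $\tau\colon F\times F\times F^m\to[0,1]$ have mean $\mu$. Then at most $mq^m/\eps^3$ strings $x\in\bits^n$ satisfy
\[
\E_{y,z}\tau\bigl(y,z,H_{y,z}(x)\bigr)>\mu+3\eps .
\]
\end{sampler}

\begin{proof}
Fix $y$ for the moment. Let $\mu_{y,z}=\E_v\tau(y,z,v)$ and $g_z(u)=\tau(y,z,P_z(u))-\mu_{y,z}$. The linear map $P_z$ is onto, and its kernel is the line spanned by $(1,z,\dots,z^m)$. So $g_z\colon F^{m+1}\to[-1,1]$ has mean zero and is invariant under translation along that line. Expand it in the characters $u\mapsto\chi(\sum_i w_iu_i)$, where $w\in F^{m+1}$ and $\chi$ is a fixed nontrivial additive character of $F$. The coefficient $\hat g_z(w)$ vanishes unless $w\ne0$ and $\sum_iw_iz^i=0$. For each $w$ this leaves at most $m$ values of $z$, so Parseval and Cauchy--Schwarz give
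\[
\E_u\Bigl(\sum_zg_z(u)\Bigr)^2=\sum_w\Bigl|\sum_z\hat g_z(w)\Bigr|^2\le m\sum_z\sum_w|\hat g_z(w)|^2\le mq .
\]
By Chebyshev's inequality, at most $mq^m/\eps^2$ of the $q^{m+1}$ vectors $u$ have $\E_zg_z(u)>\eps$.

Now let $y$ vary, and let $B$ be the set of all these exceptional pairs $(y,u)$. The Condenser Lemma applies to $B$. Indeed $n(m+1)h\le q/n\le\eps q$, and
\[
\frac{|B|}{\eps q}\le\frac{mq^m}{\eps^3}\le n^4q^m<\Bigl(\frac q{2n^3}\Bigr)^{m+1}\le h^{m+1},
\]
where the strict inequality holds because $n^4(2n^3)^{m+1}=2^{O(\sqrt n)}$ while $q\ge2^{\sqrt n\log n}$. So for all but $mq^m/\eps^3$ strings $x$, the pair $(y,\Phi_y(x))$ lies in $B$ with probability less than $2\eps$. For such an $x$, the expectation in the statement is at most $2\eps+\E_y(\E_z\mu_{y,z}+\eps)=\mu+3\eps$.
\end{proof}

There are too many seeds $(y,z)$ to try them all, so we draw them from $x$ by recursion. The quantity
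\[
\beta(n)=\frac12+\frac1{\log(8n)}
\]
lies between $1/2$ and $5/6$, and its decrease in $n$ will absorb the sampling errors.

\begin{disperser}
There are explicit graphs $\Gamma_{n,k}$, for $1\le k\le n$, with left side $\bits^n$ and right side $\bits^k$, in which every set of density at most $\beta(n)$ traps at most $2^k/(16n^2)$ strings.
\end{disperser}

\begin{proof}
We use induction on $n$. Up to a large absolute constant, take the complete bipartite graph, in which no proper subset traps anything. For larger $n$, let $q_0$ be the least power of two with $q_0\ge12n\ell$, and put
\[
n'=(3\ell+1)\log q_0,\qquad \eps=\frac1{4\log n}.
\]
Since $n'=\Theta(\sqrt n\log^2n)$, we have $3\ell<n'\le n^{2/3}$ and
\begin{equation}\label{eq:slack}
\beta(n')-\beta(n)=\frac{1+o(1)}{\log n}\ge3\eps .
\end{equation}

\emph{Short outputs: condense and recurse.} Let $1\le s\le3\ell$. Let $\Phi'$ be the condenser over $\F_{q_0}$ with $h=2$ and $3\ell$ coordinates, so that $(y,\Phi'_y(x))$ is a string of length $n'$. Define
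\[
\Delta_s(x)=\bigcup_{y\in\F_{q_0}}\Gamma_{n',s}\bigl(y,\Phi'_y(x)\bigr).
\]
We claim that
\begin{equation}\label{eq:short}
\text{in $\Delta_s$, a set of density at most $\beta(n')$ traps at most $W=2^s/(n\ell^3)$ strings.}
\end{equation}
Let $B$ consist of the strings which this set traps in $\Gamma_{n',s}$. By induction $|B|\le2^s/\ell^2\le2^{3\ell}$. If $x$ is trapped in $\Delta_s$, then $(y,\Phi'_y(x))\in B$ for every $y$. The Condenser Lemma, with $1/2$ in the role of $\eps$, bounds the number of such $x$ by $2|B|/q_0\le W$, as claimed. Since $\ell^3\ge16n$, we may take $\Gamma_{n,k}=\Delta_k$ whenever $k\le3\ell$.

\emph{Long outputs: hash every prefix.} If $k>3\ell$, write $k=s+m\ell$ with $2\ell<s\le3\ell$. Then $1\le m\le n/\ell$ and $W\ge1$. For $r\in\bits^s$ let $H_r=H_{y,z}$, where $y$ and $z$ are the first two $\ell$-bit blocks of $r$. Encode each string $a$ of length less than $n$ injectively as $\bar a=a10\cdots0\in\bits^n$. Identifying $\bits^k$ with $\bits^s\times F^m$, define
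\[
\Gamma_{n,k}(x)=\bigl\{(r,H_r(\bar a)):\ r\in\Delta_s(x),\ a\text{ a proper prefix of }x\bigr\}.
\]

Let $T\subseteq\bits^k$ have density $\mu\le\beta(n)$. For $|a|<n$ put $T_a=\{r:(r,H_r(\bar a))\in T\}$, and call $a$ \emph{heavy} if $T_a$ has density greater than $\beta(n')$. Strings of length $n$ are never heavy. Among the $r$ which begin with $y,z$, let $\tau(y,z,v)$ be the fraction with $(r,v)\in T$. Then $\tau$ has mean $\mu$, and $T_a$ has density $\E_{y,z}\tau(y,z,H_{y,z}(\bar a))$. By \eqref{eq:slack} and the Sampler Lemma, at most $N=mq^m/\eps^3$ strings are heavy.

Classify the strings $x$ trapped by $T$ according to their shortest prefix $a$ which is not heavy. This prefix is empty or extends a heavy string by one bit, so there are at most $2N+1$ classes. If $|a|=n$, the class has at most one member. Otherwise every $x$ in the class satisfies $\Delta_s(x)\subseteq T_a$, so by \eqref{eq:short} the class has at most $W$ members. Using $q^m2^s=2^k$ and $m\le n/\ell$, we conclude that $T$ traps at most
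\[
(2N+1)W\le\frac{3m\,2^k}{\eps^3n\ell^3}\le\frac{3\cdot2^k}{\eps^3\ell^4}=O\Bigl(\frac{2^k}{n^2\log n}\Bigr)
\]
strings. The implied constant is absolute, so for large $n$ this is at most $2^k/(16n^2)$.

\emph{Running time.} To print $\Gamma_{n,k}(x)$ we make $q_0=\poly(n)$ recursive calls at length $n'\le n^{2/3}$, and spend $\poly(n)$ further steps on each call and on each neighbor it returns. The time is therefore at most $n^c$ times the time at length $n'$, for a constant $c$. Altogether it is $O(n^{c(1+2/3+4/9+\cdots)})=O(n^{3c})$.
\end{proof}

\section{From dispersers to short lists}\label{sec:matching}

For $j\ge1$, let \emph{level $j$} be the graph with right side $\bits^j$ which joins each string $x$ of length at least $j$ to $\Gamma_{|x|,j}(x)$. Since $\sum_n1/n^2<2$, summing the Disperser Lemma over all lengths shows that
\begin{equation}\label{eq:level}
\text{at level $j$, a set of density at most $1/2$ traps fewer than $2^j/8$ strings.}
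\end{equation}
Level $0$ has one right-hand vertex, the empty string, which is joined to every $x$.

A graph \emph{admits online matching up to size $K$} if an algorithm which receives at most $K$ distinct left-hand vertices, one at a time, can always give the newest an unused neighbor before it sees the next.

\begin{matching}[Teutsch \cite{Teu}]
There are explicit graphs $G_k$, for $k\ge0$, such that
\begin{itemize}
\item the left side of $G_k$ is the set of all strings of length at least $k$,
\item the right side has fewer than $2^{k+1}$ vertices,
\item each left-hand vertex $x$ has degree $\poly(|x|)$, for a polynomial independent of $k$, and
\item $G_k$ admits online matching up to size $2^k$, by a greedy rule which inspects only the neighbors of the arriving string.
\end{itemize}
\end{matching}

\begin{proof}
Let $G_k$ be the union of levels $0,\dots,k$, restricted to left-hand strings of length at least $k$. The first three properties are immediate. An arriving string starts at level $k$. It takes its first unused neighbor at the current level if it has one, and otherwise passes to the level below.

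If level $j\ge1$ receives at most $2^j$ strings, then it passes on at most $2^{j-1}$. For otherwise it matches fewer than $2^{j-1}$, so its used vertices form a set of density less than $1/2$. That set traps every string passed on, contradicting \eqref{eq:level}. Hence level $0$ receives at most one string, which it matches.
\end{proof}

\begin{corollary}[Teutsch \cite{Teu}]\label{cor:lists}
Some polynomial-time algorithm, on each input $x$, prints a list of $\poly(|x|)$ strings which includes a description of $x$ of length at most $C(x)+O(1)$.
\end{corollary}

\begin{proof}
Define a machine $M$ as follows. On input $0^i1w$, it sets $k=i+|w|$ and runs $U$ in parallel on all programs of length $k$. It submits each new output of length at least $k$ to the greedy matching in $G_k$. If some string is matched to $w$, then $M$ outputs that string.

The sequence of submissions depends only on $k$ and has at most $2^k$ terms, so all of them are matched. Thus if $k=C(x)\le|x|$, then $M(0^{k-|w|}1w)=x$ for some $w\in G_k(x)$, and this input has length $C(x)+1$. With $t$ the translator for $M$, we print $t(0^{k-|w|}1w)$ for all $k\le|x|$ and all $w\in G_k(x)$. We also print the translation of $x$ for the identity machine, which has length at most $|x|+O(1)$ and serves when $C(x)>|x|$.
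\end{proof}

Teutsch's sharpening of Muchnik's theorem follows as well.

\begin{corollary}[Teutsch \cite{Teu}]
From $x$ one can compute in polynomial time a list which contains, for every string $v$, a string $p$ with $|p|=C(x\mid v)$ and $C(x\mid p,v)=O(1)$. In particular, $p$ is computable in polynomial time from $x$ and $O(\log|x|)$ bits of advice.
\end{corollary}

\begin{proof}
Let $M$ take $v$ as a second input and hand it to $U$, and let $k=C(x\mid v)$. If $k\le|x|$, then $M(0^{k-|w|}1w,v)=x$ for some $w\in G_k(x)$, and we let $p$ be $0^{k-|w|}1w$ without its last bit. Otherwise $k\le|x|+O(1)$, and we let $p=x0^{k-|x|}$. The candidates for $p$ do not depend on $v$ and can be printed in polynomial time. The advice is the position of $p$ in the list.
\end{proof}

\section{How long is the list?}\label{sec:size}

Let $D(n)$ be the largest left degree among the graphs $\Gamma_{n,k}$. There are $n$ proper prefixes and $q_0<24n\ell$ condenser seeds, so
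\[
D(n)\le24n^2\ell\,D(n')=n^{5/2+o(1)}D(n'),\qquad n'=n^{1/2+o(1)}.
\]
For each $\delta>0$ we have $5/2+(5+\delta)/2<5+\delta$, and induction gives $D(n)=O(n^{5+\delta})$. The list in Corollary~\ref{cor:lists} has $O(n^2D(n))=O(n^{7+\delta})$ entries, which is Teutsch's bound. Sharing the levels among all $k$, as in \cite{BMVZ}, saves a factor of $n$ and recovers Zimand's.

\begin{theorem}
The list in Corollary~\ref{cor:lists} can be taken to have size $O(|x|^{6+\delta})$ for every $\delta>0$.
\end{theorem}

\begin{proof}
Keep a single copy of each level, and run $U$ on all programs in parallel. When a program of length $k$ outputs a string $x$ with $|x|\ge k+2$, let $x$ enter at level $k+2$ and descend greedily. Stop the descent if $x$ reaches a level it has visited before, since it then already has a match at that level or below.

At any moment only finitely many levels are in use, and by downward induction each level $j\ge2$ passes on fewer than $2^j/8$ strings. Indeed, it receives at most $2^{j-2}$ strings directly and fewer than $2^{j+1}/8$ from above. Its used vertices therefore have density at most $1/2$, and \eqref{eq:level} applies. In particular level $2$ passes on nothing.

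So if $C(x)+2\le|x|$, then $x$ is matched to a neighbor of length at most $C(x)+2$. Let $M(w)$ be the string matched to $w$. We print the translations for $M$ of the neighbors of $x$ at all levels up to $|x|$, and cover the remaining case with the identity machine as before. This gives at most $|x|D(|x|)+1$ entries.
\end{proof}

We have favored a short argument over good constants, and the threshold for ``large $n$'' is enormous. Nor do we claim the best exponent: Bauwens and Zimand \cite{BZ} report explicit graphs of smaller degree for closely related matching problems.

\end{document}
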